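\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}
\def\f{\varphi}
\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}

\title{Short Proofs of Dynamical Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an \'etale endomorphism of a projective variety over a number field, and let $Y$ be an invariant closed subscheme. Bell, Matsuzawa, and Satriano proved that the rational points whose orbits meet $Y$ all reach it within a bounded number of steps. We deduce this from the fact that an injective self-map of a finite set is a permutation. The same argument handles points of bounded degree, needs no flatness hypothesis, and gives a bound independent of $Y$. We also give short proofs of their two cancellation theorems: for curves without $p$-adic uniformization, and for several polynomials without polynomial decomposition or heights of subvarieties.
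\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $K$ be a number field and let $f$ be a surjective self-morphism of a projective variety $X$ over $K$. A closed subscheme $Y\subset X$ is \emph{invariant} if $f|_Y$ factors through $Y$. An orbit that enters such a $Y$ stays there, and Matsuzawa, Meng, Shibata, and Zhang \cite[Question 8.4 (1)]{mmsz} asked whether the time of entry is bounded.

\begin{quest}[Preimages Question]\label{PIQ}
Given an invariant $Y$ and an integer $d\geq1$, is there an $s_0$ such that
\begin{equation}\label{eq:PIQ}
\bigl(f^{-(s+1)}(Y)\smallsetminus f^{-s}(Y)\bigr)(L)=\emptyset
\end{equation}
whenever $s\geq s_0$ and $[L:K]\leq d$?
\end{quest}

The main theorem of Bell, Matsuzawa, and Satriano \cite[Theorem 1.2]{bms} gives a positive answer for \'etale $f$ in two cases: (a) when $d=1$, and (b) when $f|_Y\colon Y\to Y$ is flat. Matsuzawa and Sano \cite[\S5]{ms} later removed the flatness hypothesis. Our first aim is a short proof of the following statement, which contains all of these.

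\begin{thm}\label{thm:etale}
Let $f$ be an \'etale self-morphism of a projective variety $X$ over a number field $K$, and let $d\geq1$. There is an integer $s_0=s_0(X,f,d)$ such that \eqref{eq:PIQ} holds for every invariant closed subscheme $Y$, every $s\geq s_0$, and every extension $L/K$ of degree at most $d$.

In particular, this applies to every surjective self-morphism of a smooth projective variety of nonnegative Kodaira dimension.
\end{thm}

In \cite{bms}, case (a) is proved by constructing normal integral models, counting components of the preimages, and inducting on $\dim Y$ through the normalization and the singular locus of $Y$. Case (b) takes a second argument, with fiber products over a local ring. The proof below uses no geometry of $Y$. After boundedly many steps a point becomes periodic modulo a prime. It is then periodic modulo every power of that prime, so it satisfies every equation that its orbit eventually satisfies.

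The passage to a periodic residue class, and the resulting form of $s_0$, are as in \cite[Proposition 2.5]{bms}. The $p$-adic recurrence of \'etale maps is also a familiar phenomenon. On smooth models it follows from the interpolation of orbits by Bell, Ghioca, and Tucker \cite{bgt}, and related arguments appear in \cite{am,fak}. Kim \cite[Proposition 18]{kim} uses uniqueness of lifts modulo powers of a maximal ideal to bound the tails of preperiodic points. Our observation is that recurrence alone proves Theorem \ref{thm:etale}, and that counting gives recurrence on any model on which the map is unramified. We have consulted the statement of the \'etale theorem of \cite{ms} but not its proof, so for this theorem our comparison of methods is with \cite{bms} only.

Applied to the diagonal and the map $f\times f$, Question \ref{PIQ} asks how long two orbits can take to merge. The other two theorems in the introduction of \cite{bms} concern this problem, and we reprove both.

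\begin{thm}[{\cite[Theorem 1.3]{bms}}]\label{thm:curves}
For every surjective self-morphism $f$ of a projective curve $X$ over a number field $K$, there is an $s_0\geq0$ with the following property. If $x,y\in X(K)$ and $f^s(x)=f^s(y)$ for some $s\geq0$, then $f^{s_0}(x)=f^{s_0}(y)$.
\end{thm}

The original proof, and its extension to points of bounded degree by Zhong \cite{zh2}, conjugate the map near an attracting fixed point to a linear map or a power map, using a theorem of Rivera-Letelier \cite{rl}. We keep from \cite{bms} the reduction to residue discs and the use of roots of unity. In place of the two conjugacies, we look at the lowest-degree terms of a single power series.

\begin{thm}[{\cite[Theorem 1.5]{bms}}]\label{thm:polys}
Let $\f_1,\dots,\f_r$ be polynomials of degree at least two over a number field $K$. Some proper closed subset $Z\subset\P^1_K\times\P^1_K$ contains every pair $(a,b)\in\P^1(K)^2$ for which
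\[
\f_{i_n}\circ\cdots\circ\f_{i_1}(a)=\f_{i_n}\circ\cdots\circ\f_{i_1}(b)
\]
for some $n\geq0$ and some $i_1,\dots,i_n\in\{1,\dots,r\}$.
\end{thm}

Here we follow the plan of \cite{bms}. Faltings' theorem and ramification at infinity bound the degrees of the relevant curves, and heights show that these curves and the leftover points are finite in number. In \cite{bms} this plan requires indecomposable polynomials, an irreducibility theorem for fiber products, a Laurent series computation, and canonical heights of subvarieties. The later papers \cite[\S4]{ms} and \cite{zh1} rely on the same tools. We replace them by one application of Riemann--Hurwitz and by interpolation in one variable. Apart from the standard properties of the Weil height, Faltings' theorem is the only arithmetic input, and it is needed only for Theorem \ref{thm:polys}.

Section \ref{sec:etale} contains the proof of Theorem \ref{thm:etale}, and Section \ref{sec:curves} that of Theorem \ref{thm:curves}. Section \ref{sec:genus} gives the genus estimate used in Section \ref{sec:polys} to prove Theorem \ref{thm:polys}. The three proofs are independent of one another.

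\section{The \'etale case}\label{sec:etale}

This section is devoted to Theorem \ref{thm:etale}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item Varieties and curves are integral, but may be singular.
\item The $n$-th iterate of a map $f$ is $f^n$. For a power series $G$ we write $G^{\circ n}$.
\item A point $x$ is \emph{periodic} if $f^n(x)=x$ for some $n\geq1$.
\end{itemize}

\subsection{Lifting periodicity}

An \'etale morphism is unramified, and we use only the defining property of unramified morphisms \cite[17.1.1, 17.3.1]{ega}. Namely, if $g\colon V\to W$ is unramified and $I$ is a nilpotent ideal of a ring $B$, then two points of $V(B)$ with the same image in $V(B/I)$ and the same image in $W(B)$ are equal.

\begin{lem}\label{lem:periodic}
Let $(A,\m)$ be a discrete valuation ring with finite residue field, and let $F$ be an unramified endomorphism of a projective $A$-scheme $\X$. If $y\in\X(A)$ is periodic modulo $\m$, then it is periodic modulo $\m^n$ for every $n\geq1$.
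\end{lem}

\begin{proof}
Choose $b\geq1$ such that $F^b$ fixes $y$ modulo $\m$. Let $U$ be the finite set of points of $\X(A/\m^n)$ that agree with $y$ modulo $\m$. Then $F^b$ maps $U$ to itself, and it does so injectively because it is unramified. Hence $F^b$ permutes $U$, and every point of $U$ is periodic.
\end{proof}

\subsection{Preimages under \'etale morphisms: proof of Theorem \ref{thm:etale}}

\begin{proof}[Proof of Theorem \ref{thm:etale}]
Embed $X$ in $\P^N_K$ and let $\X$ be its closure in $\P^N_{\O_K}$. Away from finitely many primes, $f$ extends to an endomorphism $F$ of $\X$. The ramification locus of $F$ is closed and misses the generic fiber, so it lies over finitely many primes. Fix a prime $\p$ outside these two finite sets, let $q$ be its norm, and put
\[
s_0=q^{d(N+1)}.
\]

Let $Y$ be invariant, let $[L:K]\leq d$, and let $x\in X(L)$ be a point whose orbit meets $Y$. It suffices to show that $y=f^{s_0}(x)$ lies in $Y$. Let $(A,\m)$ be the localization of $\O_L$ at a prime above $\p$. By projectivity, $X(L)=\X(A)$. The set $\X(A/\m)\subset\P^N(A/\m)$ has at most $s_0$ elements, so $y$ is periodic modulo $\m$.

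Fix $n\geq1$. By Lemma \ref{lem:periodic}, applied to the base change of $\X$ to $A$, there are arbitrarily large $j$ with
\[
f^j(y)\equiv y\pmod{\m^n}.
\]
For large $j$ we also have $f^j(y)\in Y$. Write $y$ with coordinates in $A$, not all in $\m$, and let $P$ be a homogeneous polynomial over $\O_K$ vanishing on $Y$. The congruence gives $P(y)\in\m^n$. As $n$ is arbitrary, $P(y)=0$. Such polynomials cut out $Y$, so $y\in Y$.
\end{proof}

The last sentence of Theorem \ref{thm:etale} follows, as in \cite{bms}, from the known fact that a surjective self-morphism $f$ of a smooth projective variety $X$ with $\kappa(X)\geq0$ in characteristic zero is \'etale \cite[Lemma 2.3]{fuj}. We recall the reason. Take $m\geq1$ and $0\neq\omega\in H^0(X,mK_X)$. Pullback by $f$ is injective on this finite-dimensional space, hence bijective, so $\omega$ is a pullback by $f^n$ for every $n$. If $R$ is the ramification divisor of $f$, the chain rule gives $\operatorname{div}(\omega)\geq\sum_{i=0}^{n-1}(f^i)^*R$. Were $R$ nonzero, each summand would be a nonzero effective divisor, which is impossible for large $n$. Thus $R=0$ and $f$ is \'etale.

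\section{Cancellation on curves}\label{sec:curves}

We turn to Theorem \ref{thm:curves}, beginning with a local statement.

\medskip
\noindent{\bf Convention.} Let $g$ be a self-map of a set. Two points $a,b$ \emph{collide} if $g^n(a)=g^n(b)$ for some $n\geq0$. The map $g$ \emph{has cancellation} if a single $n$ works for all colliding pairs. Two periodic points that collide are equal, as one sees by taking $n$ to be a large multiple of both periods.

\subsection{Cancellation on a disc}

Let $k$ be a finite extension of $\Q_p$, with ring of integers $\O$ and maximal ideal $\m=\pi\O$. Recall that $k$ contains only finitely many roots of unity \cite[II (5.7)]{neu}.

\begin{lem}\label{lem:disc}
If $G\in\O[[z]]$ is nonconstant and $G(0)\in\m$, then $G\colon\m\to\m$ has cancellation.
\end{lem}

\begin{proof}
Write $G(x)-G(y)=(x-y)D(x,y)$ with $D\in\O[[x,y]]$. For $a,b\in\m$ we have $D(a,b)\equiv G'(0)\pmod\m$. If $G'(0)$ is a unit, then $G$ is injective on $\m$ and we are done. Otherwise $|G(a)-G(b)|\leq|\pi||a-b|$, so $G$ has a fixed point in $\m$. Translating it to $0$, we may assume that
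\[
G(z)=cz^e+\text{higher terms},\qquad c\neq0,\quad e\geq1,
\]
and that $|G(a)|\leq|\pi||a|$ for $a\in\m$.

Choose $N$ so that every $e^{N+1}$-th root of unity in $k$ is an $e^N$-th root of unity. The series $H=D(G^{\circ N}(x),G^{\circ N}(y))\in\O[[x,y]]$ satisfies
\begin{equation}\label{eq:H}
G^{\circ(N+1)}(x)-G^{\circ(N+1)}(y)=\bigl(G^{\circ N}(x)-G^{\circ N}(y)\bigr)H(x,y).
\end{equation}
Hence the homogeneous part $Q$ of $H$ of lowest degree is a nonzero constant times
\[
\frac{x^{e^{N+1}}-y^{e^{N+1}}}{x^{e^N}-y^{e^N}}=\prod_\zeta(x-\zeta y),
\]
where $\zeta\in\overline k$ runs over the $e^{N+1}$-th roots of unity that are not $e^N$-th roots of unity. (The product is empty if $e=1$.) No such $\zeta$ lies in $k$, so $Q$ has no zero in $k^2\smallsetminus\{0\}$.

Let $\varepsilon>0$ be the minimum of $|Q|$ on the compact set $\{\max(|x|,|y|)=1\}\subset k^2$. For $a,b\in\m$ with $\rho=\max(|a|,|b|)>0$, we have
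\[
|Q(a,b)|\geq\varepsilon\rho^{\deg Q},\qquad |H(a,b)-Q(a,b)|\leq\rho^{\deg Q+1}.
\]
So $H(a,b)\neq0$ if $0<\rho<\varepsilon$. By \eqref{eq:H}, all $a,b$ in $B=\{z\in\m:|z|<\varepsilon\}$ therefore satisfy
\[
G^{\circ(N+1)}(a)=G^{\circ(N+1)}(b)\ \Longrightarrow\ G^{\circ N}(a)=G^{\circ N}(b).
\]
Since $G(B)\subset B$, the same implication holds with any $n\geq N$ in place of $N$. By descending induction, colliding points of $B$ have the same image under $G^{\circ N}$. Finally, some iterate of $G$ maps all of $\m$ into $B$.
\end{proof}

\subsection{From discs to curves: proof of Theorem \ref{thm:curves}}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $\nu\colon\widetilde X\to X$ be the normalization, and let $F$ be the finite self-morphism of $\widetilde X$ lifting $f$. Choose a prime $\p$ of $K$ at which $\widetilde X$ has a smooth projective model $\X$ to which $F$ extends. Choose a finite extension $k$ of $K_\p$ over which the finitely many geometric points of $\widetilde X$ above the singular locus of $X$ are rational, and let $E\subset\widetilde X(k)$ be the set of these points. Then $\nu\colon\widetilde X(k)\to X(k)$ is surjective, and two distinct points with the same image both lie in $E$. We show that $f$ has cancellation on $X(k)$, which contains $X(K)$.

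\medskip
\noindent{\bf Step 1.} \emph{The map $F$ has cancellation on $\widetilde X(k)=\X(\O)$.}
Choose $t\geq1$ so that $g=F^t$ satisfies $g^2=g$ on the finite set $\X(\O/\m)$. If $a$ and $b$ collide, then the reductions of $g(a)$ and $g(b)$ are colliding fixed points of $g$, hence are the same point $\xi$.

By smoothness, the completed local ring of $\X_\O$ at $\xi$ is $\O[[z]]$. The coordinate $z$ identifies the points of $\X(\O)$ reducing to $\xi$ with $\m$, and $g$ acts on them by a series $G\in\O[[z]]$ with $G(0)\in\m$. This series is nonconstant because $g$ has finite fibers on $\widetilde X(k)$. Lemma \ref{lem:disc} now bounds the time at which $g(a)$ and $g(b)$ collide in terms of $\xi$, and there are only finitely many $\xi$.

\medskip
\noindent{\bf Step 2.} \emph{Descent to $X$.}
By Step 1, there is an $s_0$ such that $F^{s_0}$ identifies all colliding pairs in $\widetilde X(k)$. Let $x,y\in X(k)$ collide, and lift them to $a,b\in\widetilde X(k)$. If $a$ and $b$ collide, then $f^{s_0}(x)=f^{s_0}(y)$.

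Otherwise $F^n(a)$ and $F^n(b)$ lie in the finite set $E$ for all large $n$. Then $a$ collides with $F^j(a)$ for some $j\geq1$, so $F^{s_0}(a)=F^{s_0+j}(a)$ is periodic. Likewise $F^{s_0}(b)$ is periodic. Thus $f^{s_0}(x)$ and $f^{s_0}(y)$ are colliding periodic points, and again they are equal.
\end{proof}

\section{A genus estimate}\label{sec:genus}

For the rest of the paper, $\f_1,\dots,\f_r\in K[x]$ are as in Theorem \ref{thm:polys}, with $r\geq1$.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item $M$ is the set of all compositions of the $\f_i$, including the identity.
\item $\Phi_i$ is the finite self-morphism $\f_i\times\f_i$ of $\A^2$, and $\Delta\subset\A^2$ is the diagonal.
\item A \emph{collision curve} is an irreducible component over $\overline K$ of the curve $w(x)=w(y)$ in $\A^2$, for some $w\in M$. Its degree is its degree as a plane curve.
\end{itemize}

If $C$ is a collision curve for $w$, then every component of $\Phi_i^{-1}(C)$ is a collision curve for $w\circ\f_i$. Conversely, every collision curve $C'$ is mapped onto a collision curve by some $\Phi_i$. Indeed, if $C'$ belongs to $w\circ\f_i$, then $\Phi_i(C')$ belongs to $w$; and if $C'$ belongs to the identity, then $C'=\Delta=\Phi_1(\Delta)$.

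Let $C$ be a collision curve of degree $m$. Its irreducible equation $P_C$ divides some $w(x)-w(y)$, so the top-degree form of $P_C$ divides $x^{\deg w}-y^{\deg w}$. We may therefore scale $P_C$ so that
\begin{equation}\label{eq:top}
P_C(x,y)=\prod_{j=1}^m(y-\zeta_jx)+\text{terms of total degree less than }m,
\end{equation}
with the $\zeta_j$ \emph{distinct}. In particular, $P_C$ is monic of degree $m$ in $y$.

\begin{lem}\label{lem:degree}
Let $C'$ and $C=\Phi_i(C')$ be collision curves. If $C'$ has geometric genus at most one, then $\deg C\leq4$.
\end{lem}

\begin{proof}
Put $m=\deg C$, $m'=\deg C'$, and $d=\deg\f_i$. By \eqref{eq:top}, the closure of $C$ in $\P^2$ meets the line at infinity in the $m$ distinct points $(1:\zeta_j:0)$. Since it has degree $m$, it is smooth and transverse to the line at each of them. So on the smooth projective model $\widetilde C$, the function $x$ has exactly $m$ poles, all simple. Likewise $x$ has exactly $m'$ poles on $\widetilde{C'}$, all simple.

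Let $\psi\colon\widetilde{C'}\to\widetilde C$ be induced by $\Phi_i$, and let $\delta$ be its degree. The identity $x\circ\psi=\f_i\circ x$ shows that $\delta m=dm'$, and that $\psi$ has ramification index $d$ at each of the $m'$ poles of $x$. As $d-1\geq d/2$, the Riemann--Hurwitz formula gives
\[
0\geq 2g(\widetilde{C'})-2\geq-2\delta+(d-1)m'\geq-2\delta+\frac{\delta m}{2}.
\]
Hence $m\leq4$.
\end{proof}

\section{Cancellation for several polynomials}\label{sec:polys}

We now combine Lemma \ref{lem:degree} with heights of points to obtain Theorem \ref{thm:polys}. Let $h$ be the absolute logarithmic Weil height on $\overline K$.

\begin{fact}[{\cite[Theorems B.2.3 and B.2.5]{hs}, \cite{fal}}]\label{fact}\
\begin{enumerate}
\item For nonconstant $\f\in K[x]$, the function $h\circ\f-(\deg\f)h$ is bounded on $\overline K$.
\item {\rm(Northcott)} A subset of $\overline K$ of bounded height and bounded degree over $K$ is finite.
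\item {\rm(Faltings)} A geometrically irreducible curve over $K$ with infinitely many $K$-points has geometric genus at most one.
\end{enumerate}
\end{fact}

\subsection{Collision curves of bounded degree}

Choose $c$ with $|h\circ\f_i-(\deg\f_i)h|\leq c$ for all $i$. We use Tate's telescoping argument, as in \cite{cs}. When $w\in M$ is built up one factor at a time, applying the $j$-th factor changes $h(w(z))/\deg w$ by at most $c/2^j$. Therefore
\begin{equation}\label{eq:height}
\left|\frac{h(w(z))}{\deg w}-h(z)\right|\leq c\qquad\text{for all }w\in M,\ z\in\overline K.
\end{equation}

\begin{lem}\label{lem:finite}
For each $m$, only finitely many collision curves $C$ of degree $m$ have $P_C\in K[x,y]$.
\end{lem}

\begin{proof}
Let $C$ be such a curve and let $j\in\{0,1,\dots,m\}$. Every root $b$ of $P_C(j,y)$ has degree at most $m$ over $K$. It also satisfies $w(b)=w(j)$ for some $w\in M$, so $h(b)\leq h(j)+2c$ by \eqref{eq:height}. By Northcott's theorem, there are finitely many possibilities for the monic polynomial $P_C(j,y)$ of degree $m$. Since $P_C$ has degree at most $m$ in $x$, these $m+1$ polynomials determine it.
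\end{proof}

\subsection{Proof of Theorem \ref{thm:polys}}

\begin{proof}[Proof of Theorem \ref{thm:polys}]
Let $\Omega$ be the set of collision curves that contain infinitely many points of $K^2$.

\medskip
\noindent{\bf Step 1.} \emph{The set $\Omega$ is finite.}
A curve $C\in\Omega$ meets each of its Galois conjugates over $K$ in an infinite set, and so equals them. Hence $P_C\in K[x,y]$, and $C$ has geometric genus at most one by Faltings' theorem.

Given $C'\in\Omega$, choose $i$ so that $C=\Phi_i(C')$ is a collision curve. Then $C\in\Omega$, because $\Phi_i$ is finite and defined over $K$. Lemma \ref{lem:degree} gives $\deg C\leq4$, so Lemma \ref{lem:finite} leaves finitely many possibilities for $C$. As $C'$ is a component of $\Phi_i^{-1}(C)$, there are finitely many possibilities for $C'$.

\medskip
\noindent{\bf Step 2.} \emph{The remaining pairs are finite in number.}
Let $Z_0$ be the union of the curves in $\Omega$. It is defined over $K$ and contains $\Delta$. The components of the $\Phi_i^{-1}(Z_0)$ are finitely many collision curves, each of which lies in $Z_0$ or contains only finitely many points of $K^2$. So the set
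\[
T=\{t\in K^2\smallsetminus Z_0:\ \Phi_i(t)\in Z_0\text{ for some }i\}
\]
is finite. Let $B\geq0$ bound the heights of the coordinates of its points.

Suppose that $(a,b)\in K^2\smallsetminus Z_0$ and that $w(a)=w(b)$ for some $w\in M$. Applying the factors of $w$ in turn moves $(a,b)$ into $\Delta\subset Z_0$, and the step before it first enters $Z_0$ lies in $T$. Thus $(u(a),u(b))\in T$ for some $u\in M$, and \eqref{eq:height} gives $h(a),h(b)\leq B+c$. By Northcott's theorem, these pairs $(a,b)$ form a finite set $S$.

Let $Z$ be the closure of $Z_0\cup S$ in $\P^1_K\times\P^1_K$. It has dimension one and contains every pair in $K^2$ identified by an element of $M$. If $w(a)=w(b)$ and one of $a,b$ is $\infty$, then both are, and $(\infty,\infty)$ lies in the closure of $\Delta$. So $Z$ has the required property.
\end{proof}

\end{document}
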